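# A short proof of the Golo–Rigot criterion for the Besicovitch covering property in the Heisenberg group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Golo and Rigot gave a sufficient condition for a homogeneous distance on the first Heisenberg group to have the Besicovitch covering property. We derive their theorem from one inequality for the profile of the unit ball and a pigeonhole argument. The proof needs only a weakened form of their hypothesis at the poles. A separate short argument shows that this weakened form is necessary, and also reproves their necessary condition. As a result, we characterize the rotationally invariant distances with the property, without any regularity assumption.

## 1. Introduction

### Setting

The Heisenberg group is $\mathbb H=\mathbb R^2\times\mathbb R$ with
$$(v,z)(w,s)=\bigl(v+w,\ z+s+\tfrac12\omega(v,w)\bigr),\qquad \omega(v,w)=v_1w_2-v_2w_1,$$
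and dilations $\delta_t(v,z)=(tv,t^2z)$. Throughout, $d$ is a *homogeneous distance*: it is left-invariant and $d(\delta_tp,\delta_tq)=t\,d(p,q)$. We write $\|p\|=d(0,p)$, $|v|$ for the Euclidean norm, and $\angle(v,w)$ for the unoriented angle. For $p=(v,z)$ and $q=(w,s)$,
$$d(p,q)=\|q^{-1}p\|,\qquad q^{-1}p=\bigl(v-w,\ z-s+\tfrac12\omega(v,w)\bigr).\tag{1}$$

A *Besicovitch family* is a family of closed balls with a common point, none of which contains the centre of another. The *Besicovitch covering property* (BCP) holds if the cardinalities of these families are bounded.

The distance $d$ induces the Euclidean topology [6, Proposition 2.26]. Its unit ball $B=\{\|p\|\le1\}$ is compact, and by [4, Proposition 6.2] it has the form
$$B=\{(v,z):\ v\in K,\ -\phi(-v)\le z\le\phi(v)\}.\tag{2}$$
Here $K=-K$ is compact and convex, its interior $U$ contains $0$, and the *profile* $\phi:K\to[0,\infty)$ is locally Lipschitz on $U$. These background facts, which define the profile, are the only results about homogeneous distances used in the proofs of Theorems 1 and 2.

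We consider three conditions on the profile.

- **(A)** There are $m>0$ and $\alpha\in(0,\pi/2)$ such that, for a.e. $v\in U\setminus\{0\}$ and all $w\neq0$ with $\angle(v,w)\le\alpha$,
$$\langle\nabla\phi(v),w\rangle\le-m|v||w|.$$
- **(G)** There are $\kappa,M>0$ such that the disc $\{|v|\le\kappa\}$ lies in $U$ and $|\nabla\phi(v)|\le M|v|$ a.e. on it.
- **(Q)** There are $\kappa,M>0$ such that the disc $\{|v|\le\kappa\}$ lies in $U$ and $|\phi(v)-\phi(0)|\le M|v|^2$ on it.

Condition (G) implies (Q), since it makes $\phi$ $Mr$-Lipschitz on the disc of radius $r\le\kappa$.

### Previous results

BCP fails for the Korányi distance, as shown by Korányi and Reimann [3] and by Sawyer and Wheeden [8]. Le Donne and Rigot proved that it holds when $B$ is a Euclidean ball [5]. They later showed that every stratified group of step two has a homogeneous distance with BCP [6].

The best general results on $\mathbb H$ are due to Golo and Rigot [7]. Their main theorem is the following.

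> **Theorem** ([7, Theorem 1.4]). Conditions (A) and (G) imply BCP.

They also proved a partial converse [7, Theorem 1.5]. If BCP holds, then the inequality in (A) holds with locally uniform constants outside a countable closed set of directions. Moreover, $\phi$ attains its maximum at $0$ and is differentiable there. They deduced a characterization of BCP for rotationally invariant distances that satisfy (G) [7, Theorem 1.6].

In the commutative parabolic space, Dobronravov [1] recently showed that the norm $(|x|^p+|t|^{p/2})^{1/p}$ gives BCP exactly when $p\ge2$. This is the same quadratic threshold as in (Q).

### What is new

Our main contribution is a short proof of the following statement, which contains the theorem of Golo and Rigot.

**Theorem 1.** *Conditions (A) and (Q) imply BCP.*

To my knowledge, the only earlier proof of their theorem is the original one [7, §§3.2–3.3]. It uses an abstract criterion, a corollary of that criterion, and seven lemmas. It compares nearby points of the unit sphere and then estimates derivatives along dilation curves.

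We keep the classical outline, also followed in [5, 7], of sorting centres by direction and by scale. Like [7], we integrate (A) along segments. Three changes remove the rest of the work.

1. One inequality with a quadratic error term (Lemma 4) replaces the derivative estimates, both near the poles and away from them.
2. We never need two normalized centres to be close on the sphere. Besides the approximate direction of $v$, we record only which of $C|v|^2$, $z$, $-z$ is largest.
3. We normalize by $\|p\|<1<d(p,q)$ instead of $\|p\|=1$. The boundary of $K$, where $\phi$ can be discontinuous, then never appears.

The whole proof is in Section 2. Section 3 gives a direct proof of a sharper converse. Let $D$ be the set of points of $U\setminus\{0\}$ at which $\phi$ is differentiable.

**Theorem 2.** *Suppose that BCP holds.*

*(a) Finitely many rays from $0$ cut the plane into open sectors of opening less than $\pi$, such that for each sector $\Sigma$,*
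$$\langle\nabla\phi(v),w\rangle\le-\tfrac12|\omega(v,w)|\qquad(v\in D\cap\Sigma,\ w\in\overline\Sigma).$$

*(b) We have $\phi(0)=\max_K\phi$, and (Q) holds.*

This implies [7, Theorem 1.5] with a finite exceptional set (see Section 4). It also removes the regularity assumption from [7, Theorem 1.6].

**Corollary 3.** *Let $d$ be rotationally invariant, so that $K$ is a disc of radius $R$ and $\phi(v)=\varphi(|v|)$. Then BCP holds if and only if both of the following hold:*

- *there is $m>0$ with $\varphi'(r)\le-mr$ for a.e. $r\in(0,R)$;*
- *$\varphi(0)-\varphi(r)=O(r^2)$ as $r\to0$.*

## 2. Proof of Theorem 1

We use a standard fact about locally Lipschitz functions.

**(I)** *If $\langle\nabla\phi,w\rangle\le-c$ a.e. on an open subset of $U$ that contains the segment $[x,x+w]$, then $\phi(x+w)\le\phi(x)-c$.*

Indeed, by Fubini's theorem the bound can be integrated along almost every nearby translate of the segment, and $\phi$ is continuous.

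Assume (A) and (Q), and put
$$R=\max_{v\in K}|v|,\qquad \theta=\min\Bigl\{\frac\kappa R,\ \frac{\sin\alpha}2,\ \frac m2\Bigr\},\qquad C=13M+m.$$
Call $v,w\in\mathbb R^2$ *aligned* if one of them is zero or $\angle(v,w)\le\theta$. Aligned vectors satisfy
$$\tfrac12|\omega(v,w)|\le\tfrac m4|v||w|.\tag{3}$$

**Lemma 4.** *If $v\in U$ and $w$ are aligned and $|w|\le\kappa/3$, then $v-w\in U$ and*
$$\phi(v-w)\ \ge\ \phi(v)+\tfrac m2|v||w|-C|w|^2.$$

*Proof.* Suppose first that $|v|\le2|w|$. Then $|v-w|\le3|w|\le\kappa$, so $v-w\in U$ and (Q) gives
$$\phi(v)-\phi(v-w)\le(4+9)M|w|^2.$$
Since $\frac m2|v||w|\le m|w|^2$, the inequality follows.

The case $w=0$ is trivial, so suppose now that $\lambda=|w|/|v|\in(0,\frac12)$. The vectors $v$ and $w/\lambda$ are aligned and have the same length. Hence $e=v-w/\lambda$ satisfies $|e|\le\theta|v|\le\kappa$, and so $e\in U$. For $t\in[0,1]$,
$$v-tw=(1-t\lambda)\,v+t\lambda\, e=(\lambda^{-1}-t)\,w+e.$$
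By convexity, the middle expression lies in $U$. In the last expression, the first term is a positive multiple of $w$ of length greater than $|v|/2$, while $|e|\le\frac12|v|\sin\alpha$. So $\angle(v-tw,w)<\alpha$. Also $|v-tw|>|v|/2$.

Thus (A) gives $\langle\nabla\phi,w\rangle\le-\frac m2|v||w|$ a.e. near the segment $[v-w,v]$, and (I) finishes the proof. ∎

Partition $\mathbb R^2$ into finitely many sectors of opening at most $\theta$, assigning $0$ to any one of them. Say that a point $(v,z)$ has type

- *side* if $|z|\le C|v|^2$,
- *top* if $z>C|v|^2$,
- *bottom* if $-z>C|v|^2$.

The *colour* of $(v,z)$ is its type together with the sector containing $v$. There are finitely many colours, and dilations preserve them.

**Lemma 5.** *There is $\varepsilon>0$ such that, if $p$ and $q$ have the same colour and $\|q\|\le\varepsilon\|p\|$, then $d(p,q)\le\|p\|$.*

*Proof.* Write $p=(v,z)$ and $q=(w,s)$. Since $B$ is a compact neighbourhood of $0$, homogeneity shows that $\rho(p)=\max\{C|v|^2,|z|\}$ is comparable to $\|p\|^2$. So we can fix $\varepsilon>0$ such that $\|p\|<1$ and $\|q\|\le\varepsilon\|p\|$ imply
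$$|w|\le\frac\kappa3,\qquad \rho(q)\le\min\Bigl\{\frac12,\Bigl(\frac m{8C}\Bigr)^2\Bigr\}\,\rho(p).\tag{4}$$

Suppose that the conclusion fails. After a dilation, $\|p\|<1<d(p,q)$. Then $p$ is an interior point of $B$, so $v\in U$. We claim that, for both signs $\sigma=\pm1$,
$$\sigma(z-s)+C|w|^2\ \le\ \max\{\sigma z,0\}+\tfrac m4|v||w|.\tag{5}$$

*Side type.* Here $|s|\le C|w|^2$, and (4) gives $|w|\le\frac m{8C}|v|$. Hence $|s|+C|w|^2\le\frac m4|v||w|$, which gives (5).

*Top or bottom type.* Here $z$ and $s$ have the same sign, and $C|w|^2\le|s|\le|z|/2$ by (4). If $\sigma$ is this common sign, the left side of (5) is $|z|-|s|+C|w|^2\le\sigma z$. Otherwise it is $-|z|+|s|+C|w|^2\le0$.

This proves the claim. By (2) and $\phi\ge0$, we have $\max\{\sigma z,0\}\le\phi(\sigma v)$. Combining this with (3), (5) and Lemma 4 for the pair $\sigma v,\sigma w$, we get $v-w\in U$ and
$$\sigma\bigl(z-s+\tfrac12\omega(v,w)\bigr)\ \le\ \phi(\sigma v)+\tfrac m2|v||w|-C|w|^2\ \le\ \phi\bigl(\sigma(v-w)\bigr).$$
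By (1) and (2), these inequalities for $\sigma=\pm1$ say that $q^{-1}p\in B$. This contradicts $d(p,q)>1$. ∎

*Proof of Theorem 1.* Cover the compact set $B$ by $N$ sets of $d$-diameter at most $\varepsilon$. Take a finite Besicovitch family, and translate it so that all its balls contain $0$. Each radius is at least the norm of the corresponding centre, so distinct centres satisfy
$$d(p,q)>\max\{\|p\|,\|q\|\}.\tag{6}$$

Let $F$ be the set of centres of one colour, and suppose that it has at least two points. Dilate so that the largest norm in $F$ is $1$. By Lemma 5 and (6), every other point of $F$ has norm greater than $\varepsilon$. By (6) again, the points of $F\subset B$ are at mutual distances greater than $\varepsilon$. Hence each colour occurs at most $N$ times, and BCP holds. ∎

## 3. Proof of Theorem 2

Building Besicovitch families by dilating boundary points of $B$ is an idea from [5, §6]. The inequality in (a) appears in [7, §4.2], with an angular range that depends on $w$. We use no result from either paper.

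### Part (a)

Fix $\sigma=\pm1$. For $v\in D$, define the linear form
$$\ell_v(w)=\langle\nabla\phi(v),w\rangle+\tfrac\sigma2\,\omega(v,w).$$
A *chain* is a sequence $v_1,\dots,v_n\in D$, with repetitions allowed, such that $\ell_{v_i}(v_j)>0$ whenever $i<j$.

**Step 1: chains have bounded length.** Given a chain, put $p_i=(\sigma v_i,\sigma\phi(v_i))\in B$. By (1),
$$(\delta_tp_j)^{-1}p_i=\bigl(\sigma(v_i-tv_j),\ \sigma h\bigr),\qquad h=\phi(v_i)-t^2\phi(v_j)+\tfrac{\sigma t}2\,\omega(v_i,v_j).$$
Since $\phi$ is differentiable at $v_i$,
$$h-\phi(v_i-tv_j)=t\,\ell_{v_i}(v_j)+o(t).$$
So $d(p_i,\delta_tp_j)>1$ for all $i<j$ and all small $t>0$. For small $t$, the $n$ balls with centres $\delta_{t^i}p_i$ and radii $t^i$ therefore form a Besicovitch family with common point $0$. Thus BCP bounds $n$.

Applying this to constant sequences shows that $\ell_v(v)\le0$ for every $v\in D$.

**Step 2: thin sectors on either side of a ray.** Fix a unit vector $u$ and an orientation of the plane. Let $a(v)$ be the oriented angle from $u$ to $v$. We claim that there is $\beta\in(0,\pi/2)$ such that
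$$\ell_v(w)\le0\qquad\text{whenever } v\in D \text{ and } a(v),a(w)\in(0,\beta).$$

Otherwise there are $v_k\in D$ and $w_k$ with $\ell_{v_k}(w_k)>0$, whose angles lie in $(0,\pi/2)$ and tend to $0$. Passing to a subsequence, we may assume that
$$\max\{a(v_{k+1}),a(w_{k+1})\}<\min\{a(v_k),a(w_k)\}.$$
We may also assume that either $a(w_k)\le a(v_k)$ for all $k$, or $a(w_k)\ge a(v_k)$ for all $k$.

In the first case, $w_i$ is a nonnegative combination of $v_i$ and $v_j$ for every $j>i$. Since $\ell_{v_i}(w_i)>0\ge\ell_{v_i}(v_i)$, we get $\ell_{v_i}(v_j)>0$. In the second case the same holds for every $j<i$. So, for every $n$, either $v_1,\dots,v_n$ or its reversal is a chain. This contradicts Step 1.

**Step 3: compactness.** For each $u$, choose $\beta$ valid for both signs and both orientations. Consider the open arc of angular radius $\beta$ centred at $u$. Finitely many of these arcs cover the circle. Let $W$ be the set of their centres and endpoints. Each component of $\mathbb S^1\setminus W$ lies in one half of one of these arcs. So the rays through $W$ satisfy (a), where the inequality extends to $w\in\overline\Sigma$ by continuity. ∎

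### Part (b)

For each sector $\Sigma$ from (a),
$$\phi(x+y)\le\phi(x)\qquad\text{if } x,y\in\overline\Sigma \text{ and } x,\ x+y\in U.\tag{7}$$
For $x\in\Sigma$ this follows from (a) and (I), and the general case follows by continuity.

Taking $x=0$ gives $\phi\le\phi(0)$ on $U$. For $v\in K$ and $0<t<1$, the inclusion $\delta_tB\subset B$ gives $t^2\phi(v)\le\phi(tv)\le\phi(0)$. Hence $\phi(0)=\max_K\phi$.

Suppose that (Q) fails. Then there are nonzero $v_k\to0$, all in the closure of one sector $\Sigma$, such that
$$\frac{\phi(0)-\phi(v_k)}{|v_k|^2}\to\infty.\tag{8}$$
Let $E=(-\Sigma)\times\mathbb R$. This set is invariant under dilations, and its closure contains the pole $P=(0,\phi(0))\in B$.

Call a finite set $F\subset E$ *separated* if its distinct points satisfy (6). In that case, the balls with centres $p\in F$ and radii $\|p\|$ form a Besicovitch family. We show that from any separated set one can construct a larger one, which contradicts BCP.

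Given $F$, choose $L>0$ so large that $\Sigma$ contains the closed unit disc centred at $-Lw$ for every $q=(w,s)\in F$. Put $t=L|v_k|$. Then $-tw-v_k\in\Sigma$. For large $k$, (7) and (8) give, for every $q\in F$,
$$\phi(-tw)\le\phi(v_k)<\phi(0)-t^2s.$$
Thus $(\delta_tq)^{-1}P=(-tw,\ \phi(0)-t^2s)\notin B$. So, for large $k$,
$$d(P,\delta_tq)>1\ge\max\{\|P\|,\|\delta_tq\|\}\qquad(q\in F).$$
By continuity, $\delta_tF\cup\{P'\}$ is separated for any $P'\in E$ close enough to $P$, and it has one more point than $F$. ∎

## 4. Consequences

### The necessary condition of Golo and Rigot

Let $e_1,e_2$ be the unit vectors along the edges of a sector $\Sigma$ from Theorem 2, and put $c=\frac12|\omega(e_1,e_2)|>0$. Let $v=xe_1+ye_2\in D\cap\Sigma$ and $w=x'e_1+y'e_2\in\overline\Sigma$. Applying (a) to $e_1$ and $e_2$ separately gives
$$\langle\nabla\phi(v),w\rangle\le-c\,(x'y+xy').\tag{9}$$

Suppose that the directions of $v$ and $w$ stay in a compact subarc of $\Sigma\cap\mathbb S^1$. Then $x,y$ are comparable to $|v|$ and $x',y'$ are comparable to $|w|$. So the right side of (9) is at most $-m|v||w|$, with $m>0$ depending on the subarc.

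Hence the inequality in (A) holds at every point of $D$ whose direction is outside the finite set $W$, with constants locally uniform in that direction. Also, (Q) implies that $\phi$ is differentiable at $0$ with $\nabla\phi(0)=0$. Together with $\phi(0)=\max_K\phi$, this gives all of [7, Theorem 1.5].

### Proof of Corollary 3

If $\varphi$ is differentiable at $|v|\in(0,R)$, then $v\in D$ and $\nabla\phi(v)=\varphi'(|v|)\,v/|v|$. So the first condition gives (A) with angle $\pi/3$ and constant $m/2$. The second condition is (Q). Theorem 1 then gives BCP.

Conversely, BCP gives (Q) by Theorem 2(b). Fix a unit vector $u=xe_1+ye_2$ in one of the open sectors. Then (9), with $v=ru$ and $w=u$, gives $\varphi'(r)\le-2cxy\,r$ for a.e. $r\in(0,R)$. ∎

### Two examples

Every Lipschitz function on the closed unit disc becomes a profile after a suitable constant is added [4, Proposition 6.3]. This gives two examples.

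- The radial profile $\varphi(r)=\text{const}-r^{3/2}$ satisfies (A) and all the conclusions of [7, Theorem 1.5]. It violates (Q), so BCP fails.
- Let $\varphi'(r)=-r-\mathbf 1_S(r)$, where $S=\bigcup_{k\ge1}[2^{-k},2^{-k}+4^{-k}]$. The set $S\cap[0,r]$ has measure at most $\frac43r^2$, so BCP holds by Corollary 3, although (G) fails. Thus Theorem 1 is strictly stronger than [7, Theorem 1.4].

Theorems 1 and 2 show that, under (A), BCP is equivalent to (Q). We do not claim a characterization of BCP for all homogeneous distances on $\mathbb H$.

### Groups of step two

The argument of Section 2 does not depend on the dimension. Let $V$ and $Z$ be finite-dimensional Euclidean spaces, and let $\omega:V\times V\to Z$ be alternating and bilinear. Give $V\times Z$ the product and dilations of Section 1. Suppose that a homogeneous distance has unit ball
$$\{(v,z):\ v\in K,\ |z|\le\phi(v)\},$$
where $K\subset V$ and $\phi$ have the properties listed after (2) and satisfy (A) and (Q). Then BCP holds.

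To see this, decrease $\theta$ so that (3) holds, and replace the sectors by finitely many cones of angular diameter at most $\theta$. Lemma 4 is unchanged. Use $\rho(v,z)=\max\{2C|v|^2,|z|\}$, and give $(v,z)$ the side type if $|z|\le2C|v|^2$. Otherwise let its type be the cell containing $z/|z|$, in a fixed finite partition of the unit sphere of $Z$ into sets of diameter at most $\frac12$.

In Lemma 5, inequality (5) is replaced by
$$|z-s|+C|w|^2\le|z|+\tfrac m4|v||w|.$$
For the side type this holds once $|w|\le\frac m{12C}|v|$. For the other types it holds once $|s|\le|z|$, because then
$$|z-s|\le|z|-\tfrac12|s|\le|z|-C|w|^2.$$
In either case a small enough $\varepsilon$ ensures the required condition. Now (3) and Lemma 4 give $|z-s+\frac12\omega(v,w)|\le\phi(v-w)$, and the final count is unchanged.

Hebisch and Sikora [2] showed that every Euclidean ball centred at $0$ with sufficiently small radius $a$ is the unit ball of a homogeneous distance. Its profile $\sqrt{a^2-|v|^2}$ satisfies (A) and (Q). This recovers the theorem of Le Donne and Rigot [6] that every stratified group of step two carries a homogeneous distance with BCP.

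## References

1. N. Dobronravov, *Besicovitch's covering theorem in the parabolic metric*, arXiv:2609.15560 (2026).
2. W. Hebisch and A. Sikora, *A smooth subadditive homogeneous norm on a homogeneous group*, Studia Math. 96 (1990), 231–236.
3. A. Korányi and H. M. Reimann, *Foundations for the theory of quasiconformal mappings on the Heisenberg group*, Adv. Math. 111 (1995), 1–87.
4. E. Le Donne and S. Nicolussi Golo, *Regularity properties of spheres in homogeneous groups*, Trans. Amer. Math. Soc. 370 (2018); arXiv:1509.03881.
5. E. Le Donne and S. Rigot, *Besicovitch covering property for homogeneous distances on the Heisenberg groups*, J. Eur. Math. Soc. 19 (2017), 1589–1617.
6. E. Le Donne and S. Rigot, *Besicovitch covering property on graded groups and applications to measure differentiation*, J. Reine Angew. Math. 750 (2019), 241–297.
7. S. Nicolussi Golo and S. Rigot, *The Besicovitch covering property in the Heisenberg group revisited*, arXiv:1803.04502 (2018). Theorem and section numbers refer to the arXiv version.
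8. E. Sawyer and R. L. Wheeden, *Weighted inequalities for fractional integrals on Euclidean and homogeneous spaces*, Amer. J. Math. 114 (1992), 813–874.
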